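\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\BB{\mathbb B}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\LL{\mathcal L^2}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\def\fin{\begin{flushright}{\it Q.E.D.}\end{flushright}}

\begin{document}

\title[The Dirac hamiltonian on Anti-de Sitter space]
{The Dirac hamiltonian on Anti-de Sitter space: a short proof and a
correction of Bachelot's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of A. Bachelot on the self-adjoint realizations
of the massive Dirac hamiltonian on Anti-de Sitter space. One
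integration by parts gives the uniqueness of the dynamics for heavy
fermions, the self-adjointness of the classical boundary conditions for
light ones, and the discreteness of their spectra. Three assertions of
the original statement are false in part of their range. They concern
the constant in the elliptic estimate, the generalized boundary
conditions, and the compactness of the resolvent of an arbitrary
self-adjoint realization. We give counterexamples, and we prove each of
these assertions in exactly the cases where it holds.
\end{abstract}
\maketitle

\section{Introduction}

The universal cover $CAdS$ of the Anti-de Sitter space-time with
cosmological constant $-\Lambda<0$ has a timelike conformal boundary, so
a field need not be determined by its initial data. For a Dirac field of
mass $M\neq0$, a unitary evolution is given by a self-adjoint
realization of the hamiltonian $\mathbf H_M$. This is a Dirac operator
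on the unit ball, with a mass term that blows up at the boundary.
A.~Bachelot \cite{bachelot} discovered that the problem is governed by
$$
m:=|M|\sqrt{3/\Lambda},
$$
the critical value being $m=\frac12$, that is, $M^2=\Lambda/12$. His
main result is Theorem 3.4 of \cite{bachelot} (we always refer to the
arXiv text). With the notation recalled in part 2, it consists of five
assertions.
\begin{itemize}
\item[(B1)] For $m\geq\frac12$, $\mathbf H_M$ is essentially
self-adjoint on $C_0^\infty$. For $m>\frac12$, its domain is $H^1_0$.
\item[(B2)] For $m>\frac12$, one has $\|\mathbf H_M\Psi\|_{\mathbf L^2}
\geq(2m-1)\|\nabla\Psi\|_{\mathbf L^2}$ on this domain.
\item[(B3)] For $m<\frac12$, the {\it APS} and {\it mAPS} conditions
define the same operator, and it is self-adjoint.
\item[(B4)] For $m<\frac12$, the operators $\HH_{\mathbf A^\pm}$ are
self-adjoint for all admissible $\mathbf A^\pm$.
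\item[(B5)] Every self-adjoint realization has a compact resolvent.
\end{itemize}

Our aim is a simple proof. The statement cannot be proved as printed,
however, because {\it (B2), (B4) and (B5) are false in this generality}.
We prove (B1) and (B3) unchanged. We prove that (B2) holds if and only
if $m\leq\frac34$, and that the best constant is $\frac12$ for larger
$m$. We prove that (B4) holds for all $\mathbf A^-$ if and only if
$m>\frac14$, that it fails for some $\mathbf A^+$ for every
$m<\frac12$, and that (B5) holds if and only if $m\geq\frac12$. For
$m<\frac12$ we replace (B4) and (B5) by necessary and sufficient
conditions. The {\it MIT-bag}, {\it Chiral} and {\it APS} operators are
self-adjoint with discrete spectrum, as claimed in \cite{bachelot}.

The failures of (B4) and (B5) have a common origin. In
\cite[(5.27)]{bachelot}, a boundary term is discarded because one of its
factors decays like the $m$-th power of the distance to the boundary.
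When $m<\frac12$, the other factor may grow at the inverse rate. As a
result, the estimate (5.4) and Proposition 5.4 of that paper do not hold
on the whole domain of $\mathbf H_M$.

We keep this term, and polarize the identity in which it occurs. The
resulting formula (\ref{key}) carries the proof. Its antisymmetric part
is the Green formula. Its diagonal controls the angular derivatives when
the boundary term vanishes, and gives the size of the zero modes when it
does not. We also stay in the cartesian spin frame. Thus we need no
spin-weighted harmonics, no special function spaces on the sphere, no
integration of the radial equations near the origin, no separate
treatment of $m=\frac12$, and no explicit lifting of Sobolev boundary
data. We use only textbook functional analysis and the standard
properties of the spin-orbit operator.\\

Part 2 contains the definitions and the main result, Theorem \ref{main}.
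In part 3 we write the hamiltonian as a $2\times2$ system. The basic
identity is established in part 4, and the self-adjoint realizations are
treated in part 5, which ends with the counterexamples.\\

Let us finally situate this work in the literature. The closest source
is \cite{bachelot} itself. We take from it the integrating factor of
Lemma \ref{ode}, the multiplier that gives the diagonal of (\ref{key}),
and the use of a Green formula and of a Hardy inequality, but we invoke
none of its results. We know of no other treatment of the whole theorem,
nor of an earlier correction. The essential self-adjointness in (B1)
also follows from the work of Nenciu, Nenciu and Obermeyer \cite{nno} on
convex domains, which rests on Agmon--Combes--Thomas estimates. For
Anti-de Sitter black holes, see \cite{bc}, \cite{idelon}; for boundary
conditions in other dimensions, see \cite{dp}, \cite{blanco}. The
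cartesian frame was used by Cot\u{a}escu \cite{cotaescu} to compute
modes. The removal of the weight in part 3 is a standard congruence, see
e.g. \cite{duran}. Splitting the maximal domain along the kernel, and
thereby reducing the problem to the boundary, is the method of Krein,
Vishik and Birman, developed by Grubb \cite{grubb}; our counterexample
to (B5) is the analogue of the Krein extension. Our operator $N$ is a
form of the scattering operator of the Dirac operator on hyperbolic
space \cite{gmp}. Traces of negative order are familiar for Dirac
operators with regular coefficients \cite{bb}, and the condition that
replaces (B4) plays the role of the Lopatinski\u{\i} condition
formulated by Gannot \cite{gannot} for scalar fields.

\section{The Dirac hamiltonian on $CAdS$}

Let $\BB$ be the open unit ball of $\RR^3$, and write
$\mathbf x=\varrho\omega$ with $\omega\in S^2$. Let $\sigma^j$ be the
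Pauli matrices, $\sigma^1\sigma^2=i\sigma^3$, and, summing over repeated
indices $j=1,2,3$, let
$$
\gamma^0=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
\gamma^j=\begin{pmatrix}0&\sigma^j\\-\sigma^j&0\end{pmatrix},\quad
\sigma_\omega=\omega^j\sigma^j,\quad\gamma_\omega=\omega^j\gamma^j.
$$
The hamiltonian of \cite{bachelot} is
\begin{equation}
\mathbf H_M=wT,\quad T:=i\gamma^0\gamma^j\partial_j-V\gamma^0,\quad
w:=\frac{1+\varrho^2}{2},\quad V:=\frac{2M\sqrt{3/\Lambda}}{1-\varrho^2}.
\label{ham}
\end{equation}
It acts in $\mathbf L^2:=L^2(\BB,w^{-1}d\mathbf x;\CC^4)$, on the domain
$$
D:=\{\Psi\in\mathbf L^2;\ \mathbf H_M\Psi\in\mathbf L^2\},
$$
which we endow with the graph norm. A {\it realization} is a restriction
of $\mathbf H_M$ to a subspace containing $C_0^\infty(\BB;\CC^4)$. We
put $E^s:=H^s(S^2;\CC^2)$ and $E:=E^0$. The boundary values of the light
spinors are described as follows.

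\begin{Theorem}
Let $0<m<\frac12$. Each $\Psi\in D$ has an expansion in
$H^{-1}(S^2;\CC^4)$, as $\varrho\to1$,
\begin{equation}
\Psi(\varrho\,\cdot)=\sum_\pm(1-\varrho)^{\pm m}
\begin{pmatrix}\psi_\pm\\ \pm i\sgn(M)\sigma_\omega\psi_\pm\end{pmatrix}
+o\left(\sqrt{1-\varrho}\right),
\label{expansion}
\end{equation}
with $\psi_\pm\in E^{\mp m-\frac12}$. The map $\Psi\mapsto\psi_-$ is an
isomorphism from $\ker\mathbf H_M$ onto $E^{m-\frac12}$. The operator
$N$ defined by
$$
N\psi_-=\psi_+,\qquad\Psi\in\ker\mathbf H_M,
$$
is an isomorphism from $E^s$ onto $E^{s-2m}$ for all $s\geq m-\frac12$,
and it is self-adjoint on $E$ with domain $E^{2m}$.
\label{boundary}
\end{Theorem}

We now recall the boundary conditions of \cite{bachelot}, for
$m<\frac12$. The Dirac operator $D_{S^2}$ of the sphere is defined by
\begin{equation}
i\gamma^0\gamma^j\partial_j
=i\gamma^0\gamma_\omega\left(\partial_\varrho+\frac1\varrho\right)
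+\frac1\varrho D_{S^2}.
\label{ds2}
\end{equation}
(In the spherical frame it is the operator $\mathbf D$ of
\cite[part 4]{bachelot}.) For $\mathcal B$ among
\begin{align*}
\mathcal B_{MIT}&=\gamma_\omega+i,&
\mathcal B_{APS}&=\mathbf 1_{]0,\infty[}(D_{S^2}),\\
\mathcal B_{CHI}&=\gamma_\omega-i,&
\mathcal B_{mAPS}&=\mathbf 1_{]0,\infty[}(D_{S^2})(\gamma_\omega+1),
\end{align*}
$\HH_{\mathcal B}$ is the realization defined by the condition
\begin{equation}
\|\mathcal B\Psi(\varrho\,\cdot)\|_{L^2(S^2)}
=o\left(\sqrt{1-\varrho}\right),\qquad\varrho\to1.
\label{bc}
\end{equation}
Self-adjoint operators $\mathbf A^+$, $\mathbf A^-$ on $E$ are called
{\it admissible} if
$$
D(\mathbf A^+)=E,\qquad D(\mathbf A^-)\supset E^{\frac12},\qquad
\mathbf A^\pm C^\infty(S^2;\CC^2)\subset E^{\frac12\pm m}.
$$
The realization $\HH_{\mathbf A^\pm}$ is defined by the condition
$$
\psi_\pm\in D(\mathbf A^\pm),\qquad\psi_\mp=\mathbf A^\pm\psi_\pm.
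$$
We associate with it the boundary operator
$$
\Theta^-:=\mathbf A^--N,\qquad\text{respectively}\qquad
\Theta^+:=1-N\mathbf A^+,
$$
regarded as a linear map from
$\{c\in D(\mathbf A^\pm);\ \Theta^\pm c\in E^{\frac12-m}\}$ to
$E^{\frac12-m}$. A linear map has {\it index zero} if its kernel and its
algebraic cokernel have the same finite dimension.

\begin{Theorem}[{\bf Main result}]
Let $M\in\RR\setminus\{0\}$.

{\rm(i)} If $m\geq\frac12$, then $\mathbf H_M$ is essentially
self-adjoint on $C_0^\infty(\BB;\CC^4)$, and its resolvent is compact.
If $m>\frac12$, then $D=H^1_0(\BB;\CC^4)$ and
\begin{equation}
\|\mathbf H_M\Psi\|_{\mathbf L^2}\geq
\min\left(2m-1,\tfrac12\right)\|\nabla\Psi\|_{\mathbf L^2},
\qquad\Psi\in D.
\label{elliptic}
\end{equation}

In the rest of the statement, $m<\frac12$.

{\rm(ii)} The four operators $\HH_{\mathcal B}$ are self-adjoint with
compact resolvent, and
$\HH_{\mathcal B_{APS}}=\HH_{\mathcal B_{mAPS}}$.

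{\rm(iii)} A self-adjoint realization has a compact resolvent if and
only if $\Psi\mapsto\psi_-$ is compact from its domain to
$E^{m-\frac12}$. This is so whenever $\psi_-\in E$ for all $\Psi$ in the
domain, hence for every $\HH_{\mathbf A^\pm}$ that is self-adjoint.

{\rm(iv)} For admissible $\mathbf A^\pm$, the operator
$\HH_{\mathbf A^\pm}$ is self-adjoint if and only if $\Theta^\pm$ has
index zero. This is so for every $\mathbf A^-$ if $m>\frac14$. For any
$m$, it is so if $\mathbf A^-$ restricts to a compact map
$E^{2m}\to E$ (for instance if $\mathbf A^-$ is bounded on $E$), if
$\mathbf A^+$ is compact from $E$ to $E^{2m}$, or if $\mathbf A^+$ is
bijective on $E$.
\label{main}
\end{Theorem}

For $\frac12<m\leq\frac34$, (\ref{elliptic}) is exactly (B2). The next
result shows that each departure from (B1)--(B5) is necessary.

\begin{Theorem}
{\rm(a)} The estimate (\ref{elliptic}) never holds with a constant
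larger than $\frac12$. In particular {\rm(B2)} is false for $m>\frac34$.

{\rm(b)} For $0<m<\frac12$, $\mathbf A^+=N^{-1}$ is admissible and
$\HH_{\mathbf A^+}$ is not self-adjoint. For $0<m\leq\frac14$,
$\mathbf A^-=N$ is admissible and $\HH_{\mathbf A^-}$ is not
self-adjoint.

{\rm(c)} For $0<m<\frac12$, $\mathbf H_M$ has a self-adjoint realization
with an infinite dimensional kernel. Its resolvent is not compact.
\label{sharp}
\end{Theorem}

\section{The spin-orbit operator}

Since $\langle\mathbf H_M\Psi,\tilde\Psi\rangle_{\mathbf L^2}
=\int_\BB\tilde\Psi^*T\Psi\,d\mathbf x$ and $\frac12\leq w\leq1$, the
operator $\mathbf H_M$ in $\mathbf L^2$ and the operator $T$ in the
unweighted $L^2$ space have the same maximal domain $D$, the same
kernel, equivalent graph norms, and the same domains of
self-adjointness. We may therefore work with $T$. Note that $(T,D)$ is
the adjoint of $(T,C_0^\infty)$, so the adjoint of a realization is a
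realization. A self-adjoint realization has a compact resolvent exactly
when its domain is compactly embedded in $L^2$.

The spin-orbit operator on $E$ is
$$
K:=1+\sigma\cdot(-i\mathbf x\times\nabla)
=1-\sum_{j\neq l}\sigma^j\sigma^lx^j\partial_l.
$$
We use the following classical facts \cite[Section 4.6]{thaller}. $K$ is
self-adjoint, $E$ is the orthogonal sum of its eigenspaces
$E_k=\ker(K-k)$, $k\in\ZZ\setminus\{0\}$, each $E_k$ has dimension
$2|k|$ and consists of smooth functions, and
\begin{equation}
K^2-K=-\Delta_{S^2},\quad K\sigma_\omega=-\sigma_\omega K,\quad
\sigma^j\partial_j=\sigma_\omega
\left(\partial_\varrho+\frac{1-K}{\varrho}\right).
\label{K}
\end{equation}
By the first relation we may norm $E^s$ by
$|c|_s:=\|\,|K|^sc\|_{L^2(S^2)}$. The scalar product of $E$ is written
$(\cdot|\cdot)$, and a subscript $k$ denotes the projection on $E_k$.

We identify a spinor $\Psi$ with the pair
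$u=(f,g)\in\LL:=L^2(]0,1[,d\varrho;E\times E)$ defined by
\begin{equation}
\Psi=\frac1\varrho
\begin{pmatrix}f+g\\-i\sigma_\omega(f-g)\end{pmatrix}.
\label{fg}
\end{equation}
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ without
subscript refer to the measure $d\varrho\,d\omega$. Thus
$\int_\BB|\Psi|^2d\mathbf x=2\|u\|^2$. We write $Ku=(Kf,Kg)$ and
$u_k=(f_k,g_k)$. By (\ref{K}),
$$
\sigma^j\partial_j\frac h\varrho
=\frac{\sigma_\omega}{\varrho}\left(h'-\frac{Kh}{\varrho}\right),\qquad
\sigma^j\partial_j\frac{\sigma_\omega h}{\varrho}
=\frac1\varrho\left(h'+\frac{Kh}{\varrho}\right),
$$
where $'=\partial_\varrho$. Hence, for $\varrho>0$, $Tu=(F,G)$ is given
by
\begin{equation}
F=\frac{Kf}{\varrho}-(g'+Vg),\qquad G=(f'-Vf)-\frac{Kg}{\varrho}.
\label{system}
\end{equation}

In the variables $(f,g)$ we have $\gamma_\omega=\diag(-i,i)$ by
(\ref{fg}), and $D_{S^2}=\diag(K,-K)$ by (\ref{ds2}) and (\ref{system}).
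With $\Pi_\pm:=\mathbf 1_{]0,\infty[}(\pm K)$, this gives
\begin{equation}
\begin{aligned}
\mathcal B_{MIT}u&=(0,2ig),&\mathcal B_{APS}u&=(\Pi_+f,\Pi_-g),\\
\mathcal B_{CHI}u&=(-2if,0),\quad&
\mathcal B_{mAPS}u&=\big((1-i)\Pi_+f,(1+i)\Pi_-g\big).
\end{aligned}
\label{B}
\end{equation}
The equality $\HH_{\mathcal B_{APS}}=\HH_{\mathcal B_{mAPS}}$ follows at
once, for either sign of $M$.

The matrix $\gamma^5$ that exchanges the two halves of a spinor
conjugates $\mathbf H_M$ to $\mathbf H_{-M}$. It commutes with $D_{S^2}$
and anticommutes with $\gamma_\omega$, so it preserves the {\it APS}
condition and exchanges the {\it MIT-bag} and {\it Chiral} conditions.
In view of (\ref{expansion}), it replaces $\mathbf A^\pm$ and $N$ by
$-\sigma_\omega\mathbf A^\pm\sigma_\omega$ and
$-\sigma_\omega N\sigma_\omega$. As $\sigma_\omega$ is unitary on every
$E^s$, the statements of part 2 are invariant. {\it From now on $M>0$},
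so that $V=2m/(1-\varrho^2)$.

The origin is an interior point for an elliptic operator, and the next
lemma is all we need to know about it.

\begin{Lemma}
$D$ is continuously embedded in $H^1_{loc}(\BB;\CC^4)$. If $u\in D$,
then $u/\varrho\in\LL$, $u_k\in D$ and $Tu_k=(Tu)_k$.
\label{interior}
\end{Lemma}

{\it Proof of Lemma \ref{interior}.}
For $\zeta\in C_0^\infty(\BB)$, the $L^2$ norm of
$\gamma^j\partial_j(\zeta\Psi)$ is controlled by the graph norm of
$\Psi$, and it equals that of $\nabla(\zeta\Psi)$ by the Plancherel
theorem. The Hardy inequality in $\RR^3$ then gives $u/\varrho\in\LL$.
Projecting (\ref{system}) on $E_k$, we get $Tu_k=(Tu)_k$ away from the
origin. The difference of the two sides is a distribution in
$H^{-1}_{loc}$ supported at a point of $\RR^3$, so it is zero.
\fin

\section{Behaviour near the boundary}

We introduce the decreasing function
\begin{equation}
q(\varrho):=\left(2\,\frac{1-\varrho}{1+\varrho}\right)^m
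=(1-\varrho)^m\big(1+O(1-\varrho)\big),\qquad q'=-Vq.
\label{q}
\end{equation}
The critical mass appears because $1/q$ is square integrable if and only
if $m<\frac12$.

\begin{Lemma}
Let $u=(f,g)\in D$. The following holds in $E^{-1}$ as $\varrho\to1$,
and it holds in $E$ if $Ku\in\LL$. When $m\geq\frac12$, $f$ tends to $0$
and $g$ is bounded. When $m<\frac12$, the limits $a=a(u):=\lim qf$ and
$b=b(u):=\lim g/q$ exist, and
\begin{equation}
f=a/q+o\left(\sqrt{1-\varrho}\right),\qquad
g=qb+o\left(\sqrt{1-\varrho}\right).
\label{ab}
\end{equation}
\label{ode}
\end{Lemma}

{\it Proof of Lemma \ref{ode}.}
By (\ref{system}), $\phi:=f'-Vf$ and $\chi:=g'+Vg$ are square integrable
on $]\frac12,1[$ with values in the space considered. We have
$(qf)'=q\phi$ and $(g/q)'=\chi/q$. So $a$ exists for every $m>0$, and
$$
f(\varrho)=\frac{a}{q(\varrho)}
-\int_\varrho^1\frac{q(t)}{q(\varrho)}\phi(t)dt,\qquad
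g(\varrho)=\frac{q(\varrho)}{q(\frac12)}g(\tfrac12)
+\int_{\frac12}^\varrho\frac{q(\varrho)}{q(t)}\chi(t)dt.
$$
The quotients under the integral signs are at most $1$. Hence $g$ is
bounded, and the first integral is $o(\sqrt{1-\varrho})$ by the
Cauchy--Schwarz inequality. If $m\geq\frac12$, the square integrability
of $f$ forces $a=0$. If $m<\frac12$, then $\chi/q$ is integrable, so $b$
exists and $g-qb=-q\int_\varrho^1\chi/q$. This is $o(\sqrt{1-\varrho})$
because $q(\varrho)\|1/q\|_{L^2(\varrho,1)}=O(\sqrt{1-\varrho})$.
\fin

For $m<\frac12$, formulas (\ref{fg}), (\ref{q}) and (\ref{ab}) give the
expansion (\ref{expansion}), with $\psi_-=a$ and $\psi_+=b$. For
$m\geq\frac12$ we put $a=b=0$. Here is the basic identity.

\begin{Proposition}
For all $u,\tilde u\in D$ and all $k$, with $Tu=(F,G)$ and
$T\tilde u=(\tilde F,\tilde G)$,
\begin{equation}
(a_k|\tilde b_k)=\langle G_k,\tilde g_k\rangle
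-\langle f_k,\tilde F_k\rangle
+k\langle u_k/\varrho,\tilde u_k\rangle.
\label{key}
\end{equation}
\label{identity}
\end{Proposition}

{\it Proof of Proposition \ref{identity}.}
We differentiate $(f_k|\tilde g_k)$ using (\ref{system}). The potential
cancels:
$$
(f_k|\tilde g_k)'=(G_k|\tilde g_k)-(f_k|\tilde F_k)
+\frac k\varrho\left[(f_k|\tilde f_k)+(g_k|\tilde g_k)\right].
$$
The right side is integrable on $]0,1[$ by Lemma \ref{interior}. So
$(f_k|\tilde g_k)$ has a limit at $0$, and this limit is zero since
$(f_k|\tilde g_k)/\varrho$ is integrable. The limit at $1$ is
$(a_k|\tilde b_k)$ by Lemma \ref{ode}.
\fin

Exchange $u$ and $\tilde u$ in (\ref{key}), take the complex conjugate,
subtract the result from (\ref{key}), and sum over $k$. This gives the
Green formula
\begin{equation}
\langle Tu,\tilde u\rangle-\langle u,T\tilde u\rangle
=\sum_k\left[(a_k|\tilde b_k)-(b_k|\tilde a_k)\right].
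\label{green}
\end{equation}
If instead we take $\tilde u=u$ and use $\varrho\leq1$, we obtain
\begin{equation}
|k|\,\|u_k\|^2\leq\|u_k\|\,\|Tu_k\|+|(a_k|b_k)|.
\label{coercive}
\end{equation}

\begin{Proposition}
Let $\mathcal D$ be a closed subspace of $D$ on which $(a_k|b_k)=0$ for
all $k$. Then $\|u\|\leq\|Ku\|\leq\|Tu\|$ for $u\in\mathcal D$, and
$\mathcal D$ is compactly embedded in $\LL$.
\label{compact}
\end{Proposition}

{\it Proof of Proposition \ref{compact}.}
The inequalities follow from (\ref{coercive}) and $|k|\geq1$. So Lemma
\ref{ode} applies in $E$. Fix $0<\varepsilon<\frac12$, with
$\varepsilon<\frac12-m$ if $m<\frac12$. Then
$(1-\varrho)^{-\varepsilon}u\in\LL$ for all $u\in\mathcal D$, and by the
closed graph theorem $\|(1-\varrho)^{-\varepsilon}u\|\leq C$ on the unit
ball of $\mathcal D$. The elements of this ball thus have $L^2$ norm at
most $C\delta^\varepsilon$ on $\{\varrho>1-\delta\}$. On
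$\{\varrho<1-\delta\}$ they form a precompact subset of $L^2$, by Lemma
\ref{interior} and the Rellich theorem. As $\delta>0$ is arbitrary, the
ball is precompact in $\LL$.
\fin

\section{Self-adjoint realizations}

The case of the heavy fermions is now immediate.

\begin{Proposition}
If $m\geq\frac12$, $T$ is essentially self-adjoint on
$C_0^\infty(\BB;\CC^4)$, and its closure $(T,D)$ has a compact
resolvent.
\label{heavy}
\end{Proposition}

{\it Proof of Proposition \ref{heavy}.}
Here $a=b=0$. So the adjoint $(T,D)$ of $(T,C_0^\infty)$ is symmetric by
(\ref{green}), and Proposition \ref{compact} applies to $\mathcal D=D$.
\fin

In the next three statements, $m<\frac12$. Let $\eta(\varrho)$ be
smooth, equal to $0$ near $0$ and to $1$ near $1$. For $c,d\in E_k$,
(\ref{system}) and (\ref{q}) show that
\begin{equation}
v_{c,d}:=(\eta c/q,\eta qd)\in D,\qquad a(v_{c,d})=c,\quad b(v_{c,d})=d.
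\label{lift}
\end{equation}

\begin{Lemma}
For each $k$, let $L_k\subset E_k\times E_k$ be either $\{0\}\times E_k$
or the graph of a hermitian map of $E_k$. The conditions
$(a_k,b_k)\in L_k$, $k\in\ZZ\setminus\{0\}$, define a self-adjoint
realization.
\label{modes}
\end{Lemma}

{\it Proof of Lemma \ref{modes}.}
$L_k$ is its own orthogonal for the form $(c|\tilde d)-(d|\tilde c)$. So
the realization is symmetric by (\ref{green}). If $\tilde u$ is in the
domain of the adjoint, (\ref{green}) with $u=v_{c,d}$, $(c,d)\in L_k$,
shows that $(\tilde a_k,\tilde b_k)\in L_k$.
\fin

\begin{Proposition}
The operators $\HH_{\mathcal B}$ are self-adjoint, with compact
resolvent.
\label{classical}
\end{Proposition}

{\it Proof of Proposition \ref{classical}.}
By (\ref{B}) and (\ref{ab}), the condition (\ref{bc}) implies $b=0$ in
the {\it MIT-bag} case, $a=0$ in the {\it Chiral} case, and
$\Pi_+a=\Pi_-b=0$ in the {\it APS} case. Each of these relations
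prescribes, for every $k$, either $a_k=0$ or $b_k=0$. By Lemma
\ref{modes} it defines a self-adjoint realization. By Proposition
\ref{compact} the resolvent is compact, and $Ku\in\LL$ on the domain. So
(\ref{ab}) holds in $E$ there, and the relation implies (\ref{bc}) in
return.
\fin

The restriction of $T$ to $\{a=0\}$ is self-adjoint and satisfies
$\|u\|\leq\|Tu\|$. We denote by $R$ its inverse, which is compact on
$\LL$ and commutes with the projections $u\mapsto u_k$. It allows us to
describe all of $D$. The sign $\asymp$ denotes two-sided bounds with
constants that depend only on $m$.

\begin{Proposition}
There is an isomorphism $P$ from $E^{m-\frac12}$ onto $\ker T$ such that
$a(Pc)=c$. The map $N:c\mapsto b(Pc)$ is a hermitian map of each $E_k$,
and $|Nc|_0\asymp|k|^{2m}|c|_0$ there. The adjoint
$P^*:\LL\to E^{\frac12-m}$ is onto. Every $u\in D$ satisfies
$a\in E^{m-\frac12}$ and
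\begin{equation}
u=RTu+Pa,\qquad b=Na-P^*Tu.
\label{split}
\end{equation}
\label{poisson}
\end{Proposition}

{\it Proof of Proposition \ref{poisson}.}
For $c\in E_k$ we put $Pc:=v_{c,0}-RTv_{c,0}$. This is the only element
of $\ker T$ with $a=c$. It takes its values in $E_k\times E_k$, so
$Nc\in E_k$, and $N$ is hermitian on $E_k$ by (\ref{green}). Writing
$Pc=(f,g)$, we get from (\ref{system})
$$
(qf)'=\frac k\varrho\,qg,\qquad(g/q)'=\frac k\varrho\,f/q.
$$
Let $J:=\,]1-\frac1{2|k|},1[$. We apply the inequality
$|h(1)|_0\leq\int_J(2|k|\,|h|_0+|h'|_0)$ to $h=qf$ and to $h=g/q$. Since
$\varrho\geq\frac12$ on $J$ and
$\|q^{\pm1}\|_{L^2(J)}\leq C|k|^{\mp m-\frac12}$, we find
$$
|c|_0\leq C|k|^{\frac12-m}\|Pc\|,\qquad
|Nc|_0\leq C|k|^{\frac12+m}\|Pc\|.
$$
On the other hand, (\ref{coercive}) gives
$|k|\,\|Pc\|^2\leq|c|_0|Nc|_0$. So both inequalities can be reversed, up
to a constant:
$$
\|Pc\|\asymp|k|^{m-\frac12}|c|_0,\qquad|Nc|_0\asymp|k|^{2m}|c|_0.
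$$
By orthogonality, $P$ extends to a map from $E^{m-\frac12}$ to the
closed space $\ker T$ that is bounded and bounded below. Hence $P^*$ is
onto. The relations $a(Pc)=c$ and $b(Pc)=\sum Nc_k$ are checked on each
$E_k$. Any $z\in\ker T$ satisfies $z_k=Pa(z_k)$, so $P$ maps onto
$\ker T$.

For $u\in D$, the spinor $u-RTu$ is in $\ker T$ and has the same $a$ as
$u$. This gives the first formula of (\ref{split}). For $h\in\LL$ and
$c\in E_k$, (\ref{green}) applied to $Rh$ and $Pc$ reads
$\langle h,Pc\rangle=-(b(Rh)_k|c)$. Thus $b(Rh)=-P^*h$, which gives the
second formula.
\fin

We can now prove the theorems of part 2.\\

{\it Proof of Theorem \ref{boundary}.}
The expansion was obtained after Lemma \ref{ode}, with $\psi_-=a$ and
$\psi_+=b$. The other assertions follow from Proposition \ref{poisson},
since $N$ is the orthogonal sum of its restrictions to the $E_k$.
\fin

{\it Proof of Theorem \ref{main}.}
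(i) In view of Proposition \ref{heavy}, only the domain and the estimate
for $m>\frac12$ remain. Put $\mu:=\min(2m-1,\frac12)$ and
$\lambda:=1-\mu^2\geq\frac34$. Let $\Psi\in C_0^\infty(\BB;\CC^4)$; the
integrals below are over $\BB$, for $d\mathbf x$. We expand
$\int|\varrho\partial_\varrho\Psi+(1-\varrho^2)^{-1}\Psi|^2\geq0$ and
integrate the cross term by parts. Since
$\operatorname{div}\frac{\mathbf x}{1-\varrho^2}
=\frac{3-\varrho^2}{(1-\varrho^2)^2}$, we get the Hardy inequality
\begin{equation}
\int|\varrho\partial_\varrho\Psi|^2\geq
\int\frac{2-\varrho^2}{(1-\varrho^2)^2}|\Psi|^2.
\label{hardy}
\end{equation}
Let $\mathbf K$ be $K$ acting on the upper and lower halves of $\Psi$.
We expand $w|T\Psi|^2$ in the same way. As $\nabla w=\mathbf x$, the
terms containing $\partial_j\Psi^*$ and $\partial_l\Psi$ with $j\neq l$
produce $\mathbf K-1$, and
$$
\|\mathbf H_M\Psi\|_{\mathbf L^2}^2=\int\Big(w|\nabla\Psi|^2
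+\Psi^*(\mathbf K-1)\Psi+wV^2|\Psi|^2+(wV)'\,\Psi^*i\gamma_\omega\Psi\Big).
$$
The matrix $i\gamma_\omega$ is hermitian with eigenvalues $\pm1$. We use
three elementary inequalities:
\begin{gather*}
wV^2-|(wV)'|=\frac{4m^2w-4m\varrho}{(1-\varrho^2)^2}
\geq-\frac{\lambda w}{(1-\varrho^2)^2},\\
w-\frac{\mu^2}{w}-\lambda\varrho^2
=(1-\varrho^2)\left(\frac12-\mu^2\,\frac{2+\varrho^2}{1+\varrho^2}\right)
\geq0,\\
-\lambda\Delta_{S^2}+\mathbf K=\lambda\mathbf K^2+(1-\lambda)\mathbf K\geq0.
\end{gather*}
The first holds because $\varrho\leq w$ and $4m^2-4m\geq-\lambda$, the
second because $\mu\leq\frac12$, and the third because the eigenvalues
of $\mathbf K$ are integers and $\frac12\leq\lambda\leq1$. Together with
$\varrho^2|\nabla\Psi|^2=|\varrho\partial_\varrho\Psi|^2
+|\nabla_{S^2}\Psi|^2$ and (\ref{hardy}), they give
\begin{align*}
\|\mathbf H_M\Psi\|_{\mathbf L^2}^2-\mu^2\|\nabla\Psi\|_{\mathbf L^2}^2
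&\geq\int\left(\lambda\,\frac{2-\varrho^2-w}{(1-\varrho^2)^2}-1\right)|\Psi|^2\\
&=\int\left(\frac{3\lambda}{2(1-\varrho^2)}-1\right)|\Psi|^2\geq0.
\end{align*}
This is (\ref{elliptic}) for test spinors. Conversely, (\ref{hardy})
bounds $V\Psi$ by $\nabla\Psi$ in $L^2$. The graph norm and the $H^1$
norm are therefore equivalent on $C_0^\infty$, which is dense in $D$ by
Proposition \ref{heavy}. So $D=H^1_0(\BB;\CC^4)$, and (\ref{elliptic})
extends to $D$.

(ii) This is Proposition \ref{classical} together with (\ref{B}).

(iii) In (\ref{split}), $RT$ is compact from $D$ to $\LL$, and $P$ is an
isomorphism onto its range. So the domain of a realization is compactly
embedded in $\LL$ if and only if $a$ is compact from this domain to
$E^{m-\frac12}$. If $a$ maps the domain of a self-adjoint realization
into $E$, it does so continuously by the closed graph theorem, and the
embedding $E\subset E^{m-\frac12}$ is compact.

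(iv) Let $S$ be the restriction of $T$ to $D(\HH_{\mathbf A^\pm})$. On
this domain $a$ and $b$ belong to $E$, so $S$ is symmetric by
(\ref{green}). Given $h\in\LL$, (\ref{split}) shows that
$u\mapsto c=\psi_\pm$ is a bijection from the solutions of $Su=h$ onto
the solutions of
$$
\Theta^\pm c=-P^*h.
$$
Its inverse is $c\mapsto Rh+Pc$ for $\mathbf A^-$, and
$c\mapsto Rh+P\mathbf A^+c$ for $\mathbf A^+$. Since $P^*$ is onto,
$$
\dim\ker S=\dim\ker\Theta^\pm,\qquad\codim\Ran S=\codim\Ran\Theta^\pm.
$$
If $S$ is self-adjoint, its resolvent is compact by (iii), so these
numbers are finite and equal. Conversely, assume only that
\begin{equation}
\codim\Ran\Theta^\pm\leq\dim\ker\Theta^\pm<\infty.
\label{index}
\end{equation}
Then the inclusion $\Ran S\subset(\ker S)^\perp$, due to the symmetry,
is an equality, and so $\ker S^*=\ker S$. If $v\in D(S^*)$, then $S^*v$
is orthogonal to $\ker S$, hence $S^*v=Su$ for some $u\in D(S)$. Now
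$v-u\in\ker S^*\subset D(S)$. Thus $S$ is self-adjoint.

It remains to check the sufficient conditions. If $\mathbf A^-$ is
compact from $E^{2m}$ to $E$, let $L:=\mathbf A^--N:E^{2m}\to E$. If
$\mathbf A^+$ is compact from $E$ to $E^{2m}$, let
$L:=1-N\mathbf A^+:E\to E$. In both cases $L$ is a compact perturbation
of an isomorphism, so it has index zero. Moreover $\Theta^\pm$ is the
restriction of $L$ to $L^{-1}(E^{\frac12-m})$; for $\Theta^-$, note that
any $c$ in its domain satisfies $Nc\in E$, hence $c\in E^{2m}$. So
$\ker\Theta^\pm=\ker L$, the cokernel of $\Theta^\pm$ injects into that
of $L$, and (\ref{index}) holds.

An admissible $\mathbf A^-$ is bounded from $E^{\frac12}$ to $E$ by the
closed graph theorem, so it is compact from $E^{2m}$ to $E$ when
$m>\frac14$. Lastly, if $\mathbf A^+$ is bijective, then
$\HH_{\mathbf A^+}=\HH_{\mathbf A^-}$ with the bounded self-adjoint
operator $\mathbf A^-=(\mathbf A^+)^{-1}$. The argument above applies to
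it, since we never used the hypothesis on $\mathbf A^\pm C^\infty$.
\fin

{\it Proof of Theorem \ref{sharp}.}
(a) Take $\Psi\in C_0^\infty(\BB;\CC^4)$ with
$\int|\nabla\Psi|^2d\mathbf x=1$, and put
$\Psi_\varepsilon(\mathbf x):=\varepsilon^{-\frac12}\Psi(\mathbf x/\varepsilon)$.
As $\varepsilon\to0$, $V\Psi_\varepsilon$ tends to $0$ in $L^2$. Since
$w(0)=\frac12$, we get
$\|\mathbf H_M\Psi_\varepsilon\|_{\mathbf L^2}^2\to\frac12$ and
$\|\nabla\Psi_\varepsilon\|_{\mathbf L^2}^2\to2$.

(b) By Theorem \ref{boundary}, $N$ and $N^{-1}$ are self-adjoint and
preserve $C^\infty(S^2;\CC^2)$, $N^{-1}$ is bounded on $E$, and the
domain $E^{2m}$ of $N$ contains $E^{\frac12}$ when $m\leq\frac14$. So
the two operators are admissible. The corresponding realizations
annihilate $Pc$ for all $c\in E_k$ and all $k$, so their kernels are
infinite dimensional. If they were self-adjoint, this would contradict
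Theorem \ref{main} (iii).

(c) We apply Lemma \ref{modes}, taking for $L_k$ the graph of $N$ on
$E_k$. The domain of this self-adjoint realization contains all of
$\ker T$.
\fin

\begin{Remark}
These counterexamples do not depend on the sense given to the boundary
values. For $c\in E_k$, the spinor $Pc$ has smooth coefficients
$\psi_\pm$, and its expansion (\ref{expansion}) holds in $L^2(S^2)$, as
required in \cite{bachelot}. So every interpretation of the condition
$\psi_-=N^{-1}\psi_+$ gives an operator with an infinite dimensional
kernel, and {\rm(B4)} and {\rm(B5)} cannot both hold for it.
\end{Remark}

\end{document}
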